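\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Price of Anarchy of First-Price Auctions\\ for Every Number of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We study Bayes-Nash equilibria of the single-item first-price auction with $n$ bidders whose values are independent.
Such equilibria are known to obtain at least $1-1/e^2 \approx 86.5\%$ of the optimal welfare, but the instances that approach this bound use unboundedly many bidders.

We determine the worst case exactly for every $n$.  For two bidders it is $1-(\sqrt2-1)^3e^{\sqrt2-1}\approx 89.2\%$, for three it is about $88.1\%$, and in general it is given by a closed formula that strictly decreases with $n$.  We also show that selecting the best equilibrium does not help: for every $n$, the price of stability equals the price of anarchy.
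\end{abstract}

\section{Introduction}

One reason to look for worst-case guarantees in a game is that they describe equilibria that we are unable to write down.  The first-price auction is a prime example.  Once the bidders' values come from different distributions, the bidders shade their bids by different amounts, and the item need not go to the one who values it most.  Solving for the equilibrium is rarely a way to measure this loss.  Even the case of two uniform distributions, raised by Vickrey \cite{V61}, took half a century to solve in general \cite{KZ12}.

The ``Price of Anarchy'' asks instead for the smallest fraction of the optimal welfare that an equilibrium can obtain.  Syrgkanis and Tardos \cite{ST13} proved that this fraction is at least $1-1/e$, which is tight when values may be correlated \cite{S14}.  For independent values, Hoy, Taggart and Wang \cite{HTW18} raised the guarantee to $0.743$, and Hartline, Hoy and Taggart \cite{HHT14} gave an example with efficiency $0.869$.  Jin and Lu \cite{JL23} closed the gap at $1-1/e^2\approx 0.8647$.

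The tight instance of Jin and Lu pits one strong bidder against a crowd of weak ones, and it reaches the bound only as the crowd becomes infinite.  Their theorem therefore does not determine the price of anarchy for any given number of bidders.  This includes the two-bidder auction, to which much of the theory of asymmetric auctions is devoted \cite{MR00}.  As far as we know, $1-1/e^2$ has remained the best guarantee even there.  In this paper we find the exact answer for every number of bidders.

To see how welfare gets lost, suppose that Alice has value $1$, while Bob has value $1/2$ with probability $1/3$ and value $0$ otherwise.  Ties go to Alice.  There is an equilibrium with bids in $[0,1/3]$ in which
\[
Pr[\mbox{Alice bids at most } y]=\frac{1}{3-6y},\qquad
Pr[\mbox{Bob bids at most } y]=\frac{2/3}{1-y},
\]
and Bob bids $0$ when his value is $0$.\footnote{Every bid in $[0,1/3]$ gives Alice utility $2/3$, and every bid in $(0,1/3]$ gives Bob utility $1/6$ when his value is $1/2$.  Bob wins with probability $\int_0^{1/3}\frac{1}{3-6y}\cdot\frac{2/3}{(1-y)^2}\,dy=(4\ln2-1)/9$.}
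Bob wins almost a fifth of the time, and the welfare is about $90.2\%$ of the optimum.  Our first result implies that no pair of distributions is much worse.  For $n\ge2$ let
\begin{equation}\label{eq:lambda}
\Lambda_n=\exp\left(-\int_0^1\frac{da}{1-a+p_n(a)^2}\right),
\qquad\mbox{where}\quad
p_n(a)=\frac{a}{1+\sqrt{1+\frac{a}{n-1}}}.
\end{equation}

\vspace{0.1in}

\noindent {\bf Theorem:} With $n$ bidders and independent values, every Bayes-Nash equilibrium of the first-price auction obtains at least a $1-\Lambda_n$ fraction of the optimal welfare.

\vspace{0.1in}

\noindent {\bf Theorem:} For every $n\ge 2$, some instance with $n$ bidders has an equilibrium that obtains exactly a $1-\Lambda_n$ fraction of the optimal welfare.

\vspace{0.1in}

The integral is elementary.  For instance, $\Lambda_2=(\sqrt2-1)^3e^{\sqrt2-1}$, and Table~\ref{tab:values} lists further values.  The guarantee allows arbitrary distributions of finite mean, mixed strategies, overbidding, and any tie-breaking rule.  It is strictly better than $1-1/e^2$ for every $n$ and tends to $1-1/e^2$, so our argument also gives a short proof of the theorem of Jin and Lu.

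\begin{table}
\centering
\begin{tabular}{c|c|c|c|c|c|c}
$n$ & $2$ & $3$ & $4$ & $5$ & $10$ & $\to\infty$ \cite{JL23}\\
\hline
$\;1-\Lambda_n\;$ & $\;0.8925\;$ & $\;0.8806\;$ & $\;0.8759\;$ & $\;0.8733\;$ & $\;0.8687\;$ & $\;0.8647\;$
\end{tabular}
\caption{The worst-case efficiency of the first-price auction with $n$ bidders}
\label{tab:values}
\end{table}

One might hope that the bad instances also have good equilibria.  With the number of bidders unrestricted, Jin and Lu \cite{JL23b} ruled this out by perturbing their instance until its equilibrium became unique.  We show that this can be done for each $n$ without adding a bidder.

\vspace{0.1in}

\noindent {\bf Theorem:} For every $n\ge2$, the price of stability of the first-price auction with $n$ bidders and independent values is also $1-\Lambda_n$.

\vspace{0.1in}

Our approach shares its focus on the winning price with the work of Feldman, Lucier and Nisan \cite{FLN16} on coarse equilibria with full information.  They reduce the analysis to a one-dimensional object, the distribution of the winning price.  A bidder with value $v$ and utility $\alpha$ can deviate to any fixed bid $y$, so this distribution must lie below the curve $\alpha/(v-y)$, and their worst cases follow such curves exactly.\footnote{For coarse equilibria without overbidding they obtain the tight bound $0.8136$, which two bidders already attain.}  In our setting the highest value is random, so there is no single curve to use.  We apply the bidders' first-order condition, separately at each price, to the highest value that bids below that price.  This shows that misallocation forces the price to rise, and that a rising price uses up the surplus from which further losses must come.  A potential function turns this tradeoff into the exact constant.

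Several ingredients are known.  The idea of bounding the value of a ``wrong'' winner through his own incentives is due to \cite{HTW18}.  Lemmas~\ref{lem:basic}--\ref{lem:active} are versions of structural facts found in \cite{L99,MR03,JL23}, which we prove in order to be self-contained.  Our worst-case instance has the same shape as those of \cite{HHT14,JL23}.  What is new is the potential argument and the exact bounds for finite $n$.


\section{Preliminaries}

A single item is sold to $n\ge2$ bidders, and we write $m=n-1$.  The values $v_1,\dots,v_n$ are independent, non-negative, and have finite expectations.  Bidder $i$ sees $v_i$ and submits a possibly random bid $b_i\ge0$, so the pairs $(v_i,b_i)$ are independent across bidders.  A highest bidder receives the item and pays his bid.

Let $x_i(b)$ be the probability that bidder $i$ wins if he bids $b$, and let
\[
U_i(v)=\sup_{b\ge0}\,(v-b)\,x_i(b).
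\]
Bidding $0$ shows that $U_i(v)\ge0$.

\begin{definition}
The strategies form a \emph{Bayes-Nash equilibrium} (an equilibrium, for short) if $(v_i-b_i)\,x_i(b_i)=U_i(v_i)$ almost surely for every bidder $i$.
\end{definition}

We denote the highest value by $M=\max_i v_i$ and the value of the winner by $V$.  The welfare of the equilibrium is $E[V]$, and the optimal welfare is $\OPT=E[M]$.  The \emph{price of anarchy} is the infimum of $E[V]/\OPT$ over all instances and all of their equilibria.  The \emph{price of stability} is the infimum over instances of the supremum over their equilibria.

\subsection{Tie Breaking}

A tie-breaking rule may be randomized, but it depends only on the bids.  Our statements about all equilibria hold under any such rule.  In our constructions one bidder, Alice, wins all ties.  The only ties that occur there with positive probability are at the bid $0$, between Alice and bidders who have no value for the item.

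\subsection{The Distribution of the Winning Price}

Fix an equilibrium.  Let $B_i$ be the cumulative distribution function (CDF) of $b_i$, and put
\[
G_i=\prod_{k\ne i}B_k,\qquad F=\prod_k B_k,\qquad \gamma=\inf\{b: F(b)>0\}.
\]
Thus $F$ is the CDF of the winning price $P=\max_i b_i$, and $\gamma$ is the bottom of its support.  We have $F\le G_i$ and $G_i(b-)\le x_i(b)\le G_i(b)$.  Since bidder $i$ can bid slightly above $z$, and since $U_i\ge0$,
\begin{equation}\label{eq:dev}
U_i(v)\ \ge\ (v-z)\,G_i(z)\qquad\mbox{for all } v,z\ge0 .
\end{equation}
This is the constraint of \cite{FLN16}, written for a single type of a single bidder.

Call a pair $(v,b)$ \emph{optimal} for bidder $i$ if $(v-b)x_i(b)=U_i(v)$ and $B_i(b)>0$.  The realized pair $(v_i,b_i)$ is optimal almost surely.  Call an optimal pair \emph{serious} if $v>\gamma$.  The next two lemmas are standard, and we prove them in the Appendix.

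\begin{lemma}\label{lem:basic}
The following hold in every equilibrium.
\begin{enumerate}
\item[(a)] If $(v,b)$ is serious for $i$, then $v>b\ge\gamma$, $F(b)>0$, $x_i(b)=G_i(b)$, and
\begin{equation}\label{eq:ic}
(v-b)\,G_i(b)\ \ge\ (v-z)\,G_i(z)\qquad\mbox{for all } z\ge0 .
\end{equation}
\item[(b)] Every optimal pair with $b>\gamma$ is serious.
\item[(c)] If $(v,b)$ and $(v',b')$ are optimal for $i$, with $b>b'$ and $b>\gamma$, then $v\ge v'$.
\item[(d)] Almost surely $V\ge P$, and $V=M$ whenever $P=\gamma$.
\item[(e)] There is no bid that two different bidders each submit, as part of a serious pair, with positive probability.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lipschitz}
Each $B_i$ is locally Lipschitz on $(\gamma,\infty)$.
\end{lemma}

At a price $b>\gamma$ where all the $B_i$ are differentiable, let
\[
h_i(b)=\frac{B_i'(b)}{B_i(b)},\qquad H(b)=\sum_i h_i(b)=\frac{F'(b)}{F(b)} .
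\]
We say that bidder $i$ is \emph{active} at $b$ if $h_i(b)>0$.  We call such a price \emph{typical} if every bidder who is active at $b$ has a serious pair with bid $b$.  Each $B_i$ has a density above $\gamma$, and almost all of its mass there belongs to serious pairs.  Hence almost every $b>\gamma$ is typical.

Let $i$ be active at a typical price $b$, with serious pair $(v,b)$.  The right-hand side of \eqref{eq:ic} is maximized at $z=b$, and differentiating it gives $(v-b)(H-h_i)=1$.  So the value behind the bid $b$ is unique, and equals
\begin{equation}\label{eq:foc}
v_i(b)=b+\frac{1}{H(b)-h_i(b)} .
\end{equation}
In particular, $H(b)>h_i(b)$, so no bidder is active alone.  Also, among the active bidders, a larger $h_i$ corresponds to a larger value.


\section{Active Bidders}

Equation \eqref{eq:foc} speaks only of the bidders who are active at $b$.  To bound the welfare lost at this price, we must also control the values of those who bid less.  In this section we show that these never exceed the highest active value.

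\begin{lemma}\label{lem:active}
Let bidder $i$ be active at a typical price $b$.  Suppose that some bidder $k$ has an optimal pair $(v,z_0)$ with $z_0<b$ and $v>v_i(b)$.  Then $k$ is active at $b$, and $v_k(b)\ge v$.
\end{lemma}

\begin{proof}
Write $v'=v_i(b)$, so that $v>v'>b>\gamma$.  Let $Z$ be the set of bids $z<b$ that belong to an optimal pair of bidder $k$ with value at least $v$.  This set contains $z_0$.  All of these pairs are serious, so every $z\in Z$ has $z\ge\gamma$ and $F(z)>0$.

Fix $z\in Z$, with value $v''\ge v$.  Bidder $k$ does not want to move up from $z$ to $b$, and bidder $i$ does not want to move down from $b$ to $z$.  By \eqref{eq:ic},
\[
\frac{G_k(b)}{G_k(z)}\le\frac{v''-z}{v''-b}\le\frac{v-z}{v-b}
\qquad\mbox{and}\qquad
\frac{F(b)}{F(z)}\ge\frac{G_i(b)}{G_i(z)}\ge\frac{v'-z}{v'-b}.
\]
Since $B_k=F/G_k$, it follows that
\begin{equation}\label{eq:growth}
\ln B_k(b)-\ln B_k(z)\ \ge\ \int_z^b\left(\frac1{v'-s}-\frac1{v-s}\right)ds\ \ge\ c\,(b-z),
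\end{equation}
where $c=(v-v')/v^2>0$.

Let $z^*=\sup Z$, and suppose that $z^*<b$.  By Lemma~\ref{lem:basic}(c), an optimal pair of $k$ with a bid in $(z^*,b)$ would have value at least $v$, and its bid would then lie in $Z$.  So there is no such pair, and $B_k(z^*)=B_k(b)$.  The restriction of $B_k$ to $[\gamma,\infty)$ is continuous.  Letting $z\to z^*$ within $Z$ therefore contradicts \eqref{eq:growth}.

Hence $z^*=b$.  Dividing \eqref{eq:growth} by $b-z$ and letting $z\to b$ gives $h_k(b)\ge c$, so $k$ is active.  Finally, $v_k(b)\ge v$ by Lemma~\ref{lem:basic}(c).
\qed
\end{proof}

For a typical price with $H(b)>0$, let $\psi(b)$ be the largest value $v_i(b)$ among the active bidders.  As there are no atoms at $b$, the lemma has the following consequence.

\begin{corollary}\label{cor:top}
If $b$ is typical and $H(b)>0$, then $M\le\psi(b)$ almost surely on the event $P\le b$.
\end{corollary}


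\section{Price of Anarchy}

We begin with the function on which both the guarantee and the tight instance are built.  Let $\bar p=\sqrt{m^2+m}-m<1/2$.  For $p\in[0,\bar p]$ define
\[
\phi(p)=1-2p-\frac{p^2}{m},\qquad
\tau(p)=\frac{2(1+p/m)}{\phi(p)+p^2},\qquad
t(p)=\exp\left(-\int_p^{\bar p}\tau(s)\,ds\right).
\]
The function $\phi$ decreases from $1$ to $0$, and $\tau=-\phi'/(\phi+p^2)$ is positive.  The substitution $a=1-\phi(p)$ has inverse $p=p_n(a)$, so $t(0)$ is the constant $\Lambda_n$ of \eqref{eq:lambda}.  Thus $t$ increases from $\Lambda_n$ to $1$.  Define $f$ on $[0,1]$ by
\[
f(t)=\Lambda_n\quad\mbox{for } t\le\Lambda_n,\qquad
f(t(p))=t(p)\,\phi(p)\quad\mbox{for } p\in[0,\bar p].
\]

\begin{lemma}\label{lem:f}
The function $f$ is continuously differentiable and non-increasing, and $f(1)=0$.  For all $t\in(0,1]$ and $u\in(0,1)$, writing $q=u/(1-u/m)$,
\begin{equation}\label{eq:f}
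t\,u\,(1-q)\ \le\ u\,f(t)-t\,f'(t).
\end{equation}
Equality holds if $t=t(p)$ and $q=p$.
\end{lemma}

\begin{proof}
We have $f'(t(p))=\phi+\phi'/\tau=-p^2$, which vanishes at $p=0$.  Together with $\phi(0)=1$ and $\phi(\bar p)=0$, this gives the first statement.  If $t\le\Lambda_n$, then \eqref{eq:f} holds because $f(t)\ge t$ and $f'(t)=0$.  If $t=t(p)$, we substitute $u=q/(1+q/m)$ and find that the right-hand side of \eqref{eq:f} exceeds the left by
\[
t\left(u\,\phi(p)+p^2-u(1-q)\right)=\frac{t\,(p-q)^2}{1+q/m}\ \ge\ 0 .
\]
\qed
\end{proof}

We can now prove the guarantee.

\begin{theorem}\label{thm:poa}
Every equilibrium of a first-price auction with $n$ bidders and independent values satisfies $E[V]\ge(1-\Lambda_n)\,\OPT$.
\end{theorem}

\begin{proof}
We will write the welfare loss as an integral over the winning price, and show that the integrand is at most the rate at which a certain potential decreases.

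For $b>\gamma$, split the highest value into the part below the price and the part above it:
\[
N(b)=E[\,\min(M,b)\mid P\le b\,],\qquad K(b)=E[\,(M-b)^+\mid P\le b\,].
\]
By Lemma~\ref{lem:basic}(c), the values with which bidder $i$ bids at most $b$ are no higher than those with which he bids more.  Conditioning on $b_i\le b$ therefore lowers $v_i$ stochastically.  The bidders remain independent given $P\le b$, so
\begin{equation}\label{eq:budget}
N(b)+K(b)=E[M\mid P\le b]\ \le\ \OPT .
\end{equation}

\noindent {\bf Step 1: the loss at a given price.}
By Lemma~\ref{lem:basic}(d), nothing is lost when $P=\gamma$.  Bidder $i$ wins at a price $b>\gamma$ with density $B_i'G_i=Fh_i$, and the loss is then $(\max_{k\ne i}v_k-v_i(b))^+$.  Given this event, the other bidders are distributed as they are given $P\le b$.  Hence $E[M-V]\le\int_\gamma^\infty L(b)\,db$, where
\[
L(b)=F(b)\sum_{i\ \mathrm{active}}h_i(b)\;E[\,(M-v_i(b))^+\mid P\le b\,].
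\]

Fix a typical price $b$ with $H(b)>0$, and let $\ell$ be an active bidder with $v_\ell(b)=\psi(b)$.  We omit the argument $b$.  Put $w_i=h_i/H$, and let $u=1-w_\ell\in(0,1)$ be the total share of the other $m$ bidders.  By \eqref{eq:foc}, for every active $i$,
\begin{equation}\label{eq:shares}
\frac{1}{\psi-b}=uH,\qquad \frac{v_i(b)-b}{\psi-b}=\frac{u}{1-w_i}.
\end{equation}
By Corollary~\ref{cor:top}, $M\le\psi$ on the event $P\le b$.  Since $b<v_i(b)\le\psi$, convexity gives
\[
(M-v_i(b))^+\ \le\ (M-b)^+\cdot\frac{\psi-v_i(b)}{\psi-b}
\ =\ (M-b)^+\left(1-\frac{u}{1-w_i}\right).
\]
The last factor is $0$ for $i=\ell$, and inactive bidders have $w_i=0$.  Therefore
\begin{equation}\label{eq:loss}
L\ \le\ FHK\left(u-u\sum_{i\ne\ell}\frac{w_i}{1-w_i}\right)\ \le\ FHK\,u\,(1-q),
\end{equation}
where $q=u/(1-u/m)$.  The second inequality is Jensen's inequality for the convex function $w/(1-w)$, applied to $m$ shares whose sum is $u$.

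\noindent {\bf Step 2: a rising price uses up the surplus.}
Let $\gamma<b<b'$.  On the event $b<P\le b'$ we have $M\ge V\ge P>b\ge N(b)$.  On the event $P\le b$, replacing $\min(M,b)$ by $\min(M,b')$ adds $b'-b$ whenever $M\ge b'$.  Thus
\[
F(b')\,N(b')\ \ge\ F(b')\,N(b)+F(b)\,(b'-b)\,Pr[M\ge b'\mid P\le b].
\]
So $N$ is non-decreasing, and $N'(b)\ge Pr[M>b\mid P\le b]$ wherever $N$ is differentiable.  At a typical price with $H>0$, Corollary~\ref{cor:top} gives $K\le(\psi-b)\,Pr[M>b\mid P\le b]$.  Using \eqref{eq:shares}, we conclude that for almost every such price,
\begin{equation}\label{eq:consume}
N'\ \ge\ K\,u\,H .
\end{equation}

\noindent {\bf Step 3: the potential.}
For $b>\gamma$ let
\[
\Phi(b)=(\OPT-N(b))\cdot f(F(b)).
\]
Both factors are non-negative and non-increasing, and $\Phi\le\Lambda_n\OPT$.  For almost every $b$ with $H(b)>0$,
\begin{eqnarray*}
L&\le& HK\,\big(u\,f(F)-F\,f'(F)\big)\\
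&=& KuH\cdot f(F)-K\,f'(F)\,F'\\
&\le& N'\,f(F)-(\OPT-N)\,f'(F)\,F'\ =\ -\Phi' .
\end{eqnarray*}
The first line is \eqref{eq:loss} combined with Lemma~\ref{lem:f} at $t=F(b)$.  The last line uses \eqref{eq:consume}, \eqref{eq:budget} and $f'\le0$.  Where $H(b)=0$ we have $L=0$, so $L\le-\Phi'$ almost everywhere.  For a non-increasing function, the integral of $-\Phi'$ is at most the total decrease.  Hence
\[
E[M-V]\ \le\ \int_\gamma^\infty-\Phi'(b)\,db\ \le\ \Lambda_n\,\OPT .
\]
\qed
\end{proof}

The proof also tells us what a worst case must look like, and such an instance exists.

\begin{theorem}\label{thm:tight}
For every $n\ge2$ there is an instance with $n$ bidders and independent values that has an equilibrium with $E[V]=(1-\Lambda_n)\,\OPT$.
\end{theorem}

\begin{proof}
We make every inequality in the proof of Theorem~\ref{thm:poa} tight.  There will be one bidder, Alice, whose value is always $1$, and $m$ identical bidders with lower values, each called Bob.  Alice wins all ties.

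For $p\in[0,\bar p]$ let $u(p)=p/(1+p/m)$, and define
\[
g(p)=\exp\left(-\int_p^{\bar p}u(s)\tau(s)\,ds\right),\qquad \alpha=g(0),\qquad A(p)=\frac{t(p)}{g(p)},
\]
\[
y(p)=1-\frac{\alpha}{g(p)},\qquad v(p)=y(p)+(1-y(p))\,p .
\]
These functions satisfy
\begin{equation}\label{eq:odes}
(\ln g)'=u\tau,\qquad(\ln A)'=(1-u)\tau,\qquad y'=(1-y)\,u\tau .
\end{equation}
Thus $g$ and $A$ increase to $1$, and $y$ increases from $0$ to $1-\alpha$.  Moreover, $v=1-(1-y)(1-p)$ increases strictly from $0$ and stays below $1$.

Alice draws an index $p$ with CDF $A$ and bids $y(p)$.  Each Bob independently draws an index $p$ with CDF $g^{1/m}$, has value $v(p)$, and bids $y(p)$.  Both distributions have an atom at $p=0$.

Let us check that this is an equilibrium.  No bid above $1-\alpha$ can be better than $1-\alpha$, which already wins almost surely.  The highest bid of the Bobs has CDF $\alpha/(1-y)$, so Alice gets utility $\alpha$ from every bid in $[0,1-\alpha]$.  A Bob who bids $0$ gets utility $0$, which is optimal if his value is $0$.  A Bob who bids $y(p)$ with $p>0$ wins with probability $\Gamma(p)=t(p)\,g(p)^{-1/m}$, and
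\[
(\ln\Gamma)'=\left(1-\frac um\right)\tau=\frac{u\tau}{p}.
\]
If his value is $v(p_0)$ with $p_0>0$, then
\[
\frac{d}{dp}\Big[(v(p_0)-y)\,\Gamma\Big]
=\Gamma\,\frac{u\tau}{p}\,\Big(v(p_0)-y-(1-y)p\Big)
=\Gamma\,\frac{u\tau}{p}\,\big(v(p_0)-v(p)\big).
\]
So his utility is maximized at $p=p_0$, where it is positive.

It remains to compute the welfare.  We have $\OPT=1$, and welfare is lost exactly when a Bob wins.  Using \eqref{eq:odes} and $Ag=t$,
\[
E[M-V]=\int_0^{\bar p}(1-v)\,A\,g'\,dp=\int_0^{\bar p}(1-y)\,\tau\cdot t\,u\,(1-p)\,dp .
\]
Since $u/(1-u/m)=p$, inequality \eqref{eq:f} holds with equality.  The last integrand therefore equals
\[
(1-y)\,\tau\,\big(u f(t)-t f'(t)\big)=-\frac{d}{dp}\Big[(1-y)\,f(t)\Big].
\]
The integral is $f(\Lambda_n)-\alpha f(1)=\Lambda_n$, as required.
\qed
\end{proof}

The following proposition, proved in the Appendix, evaluates the constant.

\begin{proposition}\label{prop:value}
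We have $\Lambda_2=(\sqrt2-1)^3e^{\sqrt2-1}$.  For $n\ge3$, with $r=1/\sqrt{n-1}$,
\[
\Lambda_n=\big(1-(1+r)\bar p\big)^{\frac{1+r+r^2}{r(1+r)}}\;\big(1-(1-r)\bar p\big)^{-\frac{1-r+r^2}{r(1-r)}} .
\]
The sequence $\Lambda_n$ is strictly increasing and tends to $1/e^2$.
\end{proposition}

For two bidders the tight instance is quite simple.  The index ranges over $[0,\sqrt2-1]$, and
\[
A(p)=\frac{3-2\sqrt2}{1-2p},\qquad y(p)=1-e^p\sqrt{1-2p},\qquad \alpha=(\sqrt2-1)\,e^{\sqrt2-1}.
\]
Bob's value is $0$ with probability $\alpha\approx0.627$, and is otherwise spread between $0$ and about $0.633$.


\section{Price of Stability}

The instance of Theorem~\ref{thm:tight} also has an efficient equilibrium, in which everyone always bids $v(\bar p)$ and Alice wins the tie.  This equilibrium relies on the Bobs being certain to lose.  We now show that an arbitrarily small chance that Alice does not want the item removes it, along with every other alternative.

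\begin{theorem}\label{thm:pos}
For every $n\ge2$ and every small enough $\epsilon>0$, there is an instance with $n$ bidders and independent values that has an equilibrium, and in which every equilibrium, under every tie-breaking rule, satisfies
\[
E[V]\ \le\ \frac{1-\Lambda_n}{1-\epsilon}\,\OPT .
\]
Consequently, the price of stability with $n$ bidders is $1-\Lambda_n$.
\end{theorem}

\begin{proof}
Take the instance of Theorem~\ref{thm:tight} and let $0<\epsilon<A(0)$.  Give Alice value $0$ with probability $\epsilon$, and value $1$ otherwise.  Let her bid $0$ when her value is $0$, and adjust her strategy at value $1$ so that her overall bid distribution is unchanged.  This is possible because she used to bid $0$ with probability $A(0)$.  Every bidder faces the same competing bids as before, so we again have an equilibrium when Alice wins ties.

\begin{proposition}\label{prop:unique}
In every equilibrium of the modified instance, under every tie-breaking rule, all bidders have the same bid distributions as in Theorem~\ref{thm:tight}.
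\end{proposition}

The proof is given in the Appendix.  It first shows that the Bobs bid alike, and then that any other candidate equilibrium would make Alice bid low more often than her incentives allow.

Given the proposition, compare an arbitrary equilibrium with the one in Theorem~\ref{thm:tight}.  When the price is positive, the bids determine the winner almost surely, and \eqref{eq:foc} assigns him the same value in both equilibria.  When the price is $0$, the winner has value at most $1$, which is what the original equilibrium obtains.  Hence $E[V]\le1-\Lambda_n$, while $\OPT\ge1-\epsilon$.  The last statement follows from Theorem~\ref{thm:poa} by letting $\epsilon\to0$.
\qed
\end{proof}


\appendix

\section{Missing proofs}

\noindent {\bf Proof of Lemma~\ref{lem:basic}:}
\begin{proof}
(a) Take any $z\in(\gamma,v)$.  By \eqref{eq:dev}, $U_i(v)\ge(v-z)F(z)>0$, so $v>b$ and $x_i(b)>0$.  Then $F(b)\ge B_i(b)x_i(b)>0$, and hence $b\ge\gamma$.  Applying \eqref{eq:dev} with $z=b$ gives $x_i(b)\ge G_i(b)$, so the two are equal.  Now \eqref{eq:ic} is a restatement of \eqref{eq:dev}.

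(b) Here $x_i(b)\ge G_i(b-)>0$.  Since utility is non-negative, $v\ge b>\gamma$.

(c) We have $x_i(b)\ge G_i(b-)\ge x_i(b')$ and $x_i(b)>0$.  If $x_i(b)=x_i(b')$, then $b'$ would be strictly better than $b$ for value $v$.  So $x_i(b)>x_i(b')$.  Adding the optimality conditions of the two pairs gives $(v-v')(x_i(b)-x_i(b'))\ge0$.

(d) An optimal pair with $v<b$ has $x_i(b)=0$, so $V\ge P$ almost surely.  By (a), a bidder with a serious pair almost surely wins whenever nobody bids strictly more.  Now suppose that $P=\gamma$.  A bidder with value above $\gamma$ is serious and bids at least $\gamma$, so he wins.  If there is no such bidder, then $M\le\gamma\le V$.  In both cases $V=M$.

(e) Suppose that $z$ is such a bid.  By (a), $F(z)>0$.  So with positive probability both bidders submit $z$ as part of serious pairs and nobody bids more.  As noted in (d), both would then win.
\qed
\end{proof}

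\noindent {\bf Proof of Lemma~\ref{lem:lipschitz}:}
\begin{proof}
Fix $\gamma<c_0<c$ and let $\delta=(c-c_0)F(c_0)>0$.  By \eqref{eq:dev}, a serious pair $(v,z)$ of any bidder $k$ with $z\ge c$ satisfies
\[
v-z\ \ge\ U_k(v)\ \ge\ (v-c_0)F(c_0)\ \ge\ \delta .
\]
We will show that $B_i(b')-B_i(b)\le2(b'-b)/\delta$ whenever $c\le b<b'\le b+\delta/2$.

We may assume that $B_i(b')>B_i(b)$.  Fix $\eta>0$.  With positive probability, bidder $i$ submits a bid $z\in(b,b']$ such that $B_i(z-)\le B_i(b)+\eta$.  Choose a serious pair of $i$ with such a bid $z$.  He does not prefer the lower bid $b$, so $G_i(z)>G_i(b)$.  Thus some bidder $k\ne i$ bids in $(b,z]$ with positive probability.

If $k$ bids in $(b,z)$ with positive probability, choose a serious pair $(v',z')$ of $k$ with $z'\in(b,z)$.  Otherwise $B_k$ has an atom at $z$, and we choose one with $z'=z$.  In the latter case $B_i$ has no atom at $z$, by Lemma~\ref{lem:basic}(b) and (e).  In both cases $B_i(z')\le B_i(z-)\le B_i(b)+\eta$.

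Bidder $k$ does not prefer $b'$ to $z'$, and $v'-b'\ge\delta/2$.  Therefore
\[
\frac{B_i(b')}{B_i(z')}\ \le\ \frac{G_k(b')}{G_k(z')}\ \le\ \frac{v'-z'}{v'-b'}\ \le\ 1+\frac{2(b'-b)}{\delta}.
\]
Letting $\eta\to0$ proves the claim.
\qed
\end{proof}

\noindent {\bf Proof of Proposition~\ref{prop:value}:}
\begin{proof}
Recall that $\ln\Lambda_n=-\int_0^{\bar p}\tau(p)\,dp$.  For $n=2$ we have $\tau(p)=3/(1-2p)-1$, with $\bar p=\sqrt2-1$ and $1-2\bar p=(\sqrt2-1)^2$.  So
\[
\ln\Lambda_2=\tfrac32\ln(1-2\bar p)+\bar p=3\ln(\sqrt2-1)+\sqrt2-1 .
\]
For $n\ge3$ we have $\phi(p)+p^2=(1-p)^2-r^2p^2$, and hence
\[
\tau(p)=\frac1r\left(\frac{1+r+r^2}{1-(1+r)p}-\frac{1-r+r^2}{1-(1-r)p}\right).
\]
Integrating gives the stated formula.

For each $a>0$, the quantity $p_n(a)$ increases strictly with $n$ and tends to $a/2$.  The integral in \eqref{eq:lambda} therefore decreases strictly to $\int_0^1(1-a/2)^{-2}da=2$.
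\qed
\end{proof}

\noindent {\bf Proof of Proposition~\ref{prop:unique}:}
\begin{proof}
Fix an equilibrium of the modified instance.  Let $D$ be the CDF of a Bob's value.  It satisfies $D(0)=\alpha^{1/m}$, and it is continuous and strictly increasing on $[0,v(\bar p)]$, where $v(\bar p)<1$.

With positive probability all values are $0$, so $\gamma=0$ by Lemma~\ref{lem:basic}(d).  A bidder with value $0$ therefore bids $0$, every optimal pair with a positive value is serious, and all bids are below $1$.  Each $B_i$ is positive and continuous on $[0,\infty)$.  If a Bob $k$ is active at a typical price $b$, then Lemma~\ref{lem:basic}(c) gives
\begin{equation}\label{eq:rank}
D(v_k(b))=B_k(b).
\end{equation}

\noindent {\bf Step 1: the Bobs have the same bid distribution.}
Suppose that $B_i(b_1)>B_k(b_1)$ for two Bobs $i$ and $k$, and let $b_2>b_1$ be the first point at which the two CDFs meet.  Consider a typical $b\in(b_1,b_2)$ at which $k$ is active.  By \eqref{eq:rank} we have $D(v_k(b))<B_i(b)$, so $i$ has an optimal pair with bid below $b$ and value above $v_k(b)$.  By Lemma~\ref{lem:active}, $i$ is active at $b$ and $v_i(b)>v_k(b)$, so $h_i(b)>h_k(b)$.  Thus $h_i\ge h_k$ almost everywhere on $(b_1,b_2)$.  Then $B_i/B_k$ is non-decreasing there, contradicting the choice of $b_2$.

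\noindent {\bf Step 2: Alice's indifference determines the Bobs' bids.}
Let $G$ be the CDF of the highest bid among the Bobs, and let $\alpha'$ be Alice's utility when her value is $1$.  By \eqref{eq:dev}, $\alpha'\ge G(0)\ge\alpha$.  Let $b_0$ be the bottom of the support of her bid at value $1$, and let $\lambda$ be the top of the support of $F$.  We have $b_0<\lambda$.  Otherwise her bid would have an atom at $\lambda$, so $\lambda=0$ and everyone would bid $0$, contradicting Lemma~\ref{lem:basic}(e).

The function $F$ is strictly increasing on $[0,\lambda]$.  Indeed, suppose that it is constant on a maximal interval $[b,z]$ with $b<z<\lambda$.  Then some bidder $i$ has serious pairs $(v',z')$ with $z'\downarrow z$.  For these pairs $G_i(z')\to G_i(b)$ and $v'\le1$, so eventually $b$ is a better bid than $z'$.

At a typical price in $(b_0,\lambda)$ with $H>0$, at least two bidders are active.  One of them is a Bob, whose value is below $1$, so Alice is active by Lemma~\ref{lem:active}.  Her optimal bids are therefore dense in $(b_0,\lambda)$, and by continuity
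\[
G(b)=\frac{\alpha'}{1-b}\quad\mbox{on } [b_0,\lambda],\qquad\mbox{so that}\quad\lambda=1-\alpha'\le1-\alpha .
\]

\noindent {\bf Step 3: $b_0=0$ and $\alpha'=\alpha$.}
By Steps 1 and 2, each Bob $k$ has $h_k(b)=1/(m(1-b))$ on $(b_0,\lambda)$.  By \eqref{eq:foc} and \eqref{eq:rank}, almost everywhere on this interval,
\begin{equation}\label{eq:alice}
h_{Alice}(b)=\frac{1}{v_k(b)-b}-\frac{m-1}{m(1-b)},
\qquad\mbox{where}\quad D(v_k(b))^m=\frac{\alpha'}{1-b}.
\end{equation}
The equilibrium of Theorem~\ref{thm:tight} satisfies the same equations on $(0,1-\alpha)$, with $\alpha$ in place of $\alpha'$.  Since $\alpha'\ge\alpha$, the value $v_k(b)$ is at least as large here as there, and so $h_{Alice}(b)$ is at most as large.  The interval $(b_0,\lambda)$ is contained in $(0,1-\alpha)$, and hence
\[
B_{Alice}(b_0)=\exp\left(-\int_{b_0}^{\lambda}h_{Alice}(b)\,db\right)\ \ge\ A(0)\ >\ \epsilon .
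\]
Alice's value is $0$ with probability only $\epsilon$, so at value $1$ she bids $b_0$ with positive probability.  There are no atoms above $0$, so $b_0=0$.  By Lemma~\ref{lem:basic}(e), a Bob with positive value almost never bids $0$.  Therefore $\alpha'=G(0)=\alpha$.

The Bobs' bid distribution is thus the one in Theorem~\ref{thm:tight}, and by \eqref{eq:alice} so is Alice's.
\qed
\end{proof}

\end{document}
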